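\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\TInf}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\ridge}[1]{\|#1\|_{\mathrm{ridge}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Spectral Sparsity from Convex Influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
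De, Nadimpalli and Servedio introduced total convex influence as a Gaussian counterpart of the total influence of a Boolean function. We show that this one parameter governs the complexity of approximating and learning convex sets, with an exponent that is optimal up to a logarithmic factor.

For every fixed accuracy, a convex set in $\R^n$ of total convex influence $I$ is approximated by a combination of one-dimensional Hermite polynomials whose coefficients have total size $2^{O(I\log I)}$. The bound does not depend on $n$, and the set need not be symmetric. This is a convex analogue of the Fourier concentration theorems of Mansour and of Kelman, Kindler, Lifshitz, Minzer and Safra. It follows that the set is close to a majority vote of $2^{O(I\log I)}$ halfspaces, and that such sets can be agnostically learned with membership queries in time $\poly(n)\cdot 2^{O(I\log I)}$. We also show that $2^{\Omega(I)}$ queries are necessary, already in dimension $O(I^3)$.
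\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent{\bf Background: What total influence buys.}
Much of the importance of total influence comes from the fact that it bounds the complexity of a Boolean function. Suppose that $f:\{-1,1\}^n\to\{-1,1\}$ has total influence at most $I$, and fix a small constant accuracy. Three successively deeper statements are known.
\begin{enumerate}
\item {\bf Low degree.} The Fourier spectrum of $f$ is concentrated on degrees $O(I)$, hence on $n^{O(I)}$ characters.
\item {\bf Few variables.} By Friedgut's theorem \cite{Fri98}, $f$ is close to a function of $2^{O(I)}$ variables. This lowers the number of characters to $2^{O(I^2)}$.
\item {\bf Few characters.} Kelman, Kindler, Lifshitz, Minzer and Safra \cite{KKLMS20} showed that $2^{O(I\log I)}$ characters suffice. Mansour \cite{Man95} had earlier proved the corresponding bound $m^{O(\log\log m)}$ for $m$-term DNFs. The Fourier Entropy--Influence conjecture \cite{FK96} would remove the logarithm.
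\end{enumerate}
The third statement is the one that leads to nearly optimal algorithms, because sparse Fourier approximations can be found with membership queries, even under adversarial noise \cite{KM93,GKK08}.

De, Nadimpalli and Servedio \cite{DNS22} developed a theory of influences for symmetric convex sets in Gaussian space. Their \emph{total convex influence} is
\begin{equation}\label{eq:inf}
\TInf[K]=\frac{1}{\sqrt2}\,\E_{x\sim N(0,1)^n}\big[K(x)\,(n-|x|^2)\big],
\end{equation}
where $K$ is identified with its indicator function. They proved analogues of the Poincar\'e inequality and the KKL theorem, conjectured an analogue of Friedgut's theorem, and asked about the algorithmic side of the analogy. We use \eqref{eq:inf} as the definition for all convex sets, symmetric or not. By Cauchy--Schwarz, $\TInf[K]\le\sqrt n$.

\medskip
\noindent{\bf Motivation.}
Does total convex influence bound the complexity of a convex set in the strong sense of Item~3? The known methods reach only the level of Items~1 and~2.

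Klivans, O'Donnell and Servedio \cite{KOS08} showed that a set of Gaussian surface area $\Gamma$ is approximated by a polynomial of degree $O(\Gamma^2)$. For convex sets $\Gamma^2=O(I)$ (see Section~\ref{sec:boundary}), so this gives $n^{O(I)}$ coefficients. The junta conjecture of \cite{DNS22} would replace $n$ by $2^{O(I)}$, giving $2^{O(I^2)}$ coefficients. Sparsification of Gaussian suprema \cite{DNOS24,Nad26} stops at the same exponent: it yields a polytope with $2^{O(I^2)}$ facets. Queries are known to help for concepts that depend on $d$ directions \cite{DKKTZ24}, but the running time there includes a factor $d^{\poly(\Gamma)}$.

\subsection{This Work: Total Influence Bounds a Gaussian Spectral Norm}

Gaussian space has no preferred basis, so we measure sparsity with a rotation-invariant dictionary. Let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials.

\begin{definition}[Ridge weight]
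The \emph{ridge weight} $\ridge{g}$ of a polynomial $g:\R^n\to\R$ is the infimum of $\sum_l|c_l|$ over all finite representations
\[
g(x)=\sum_l c_l\,h_{j_l}(v_l\cdot x),\qquad |v_l|=1,\quad j_l\le\deg g .
\]
\end{definition}

This plays the role of the Fourier $\ell_1$ norm, and it is a close relative of Barron's norm for two-layer networks \cite{Bar93}. Throughout, $I\ge1$, $0<\eps\le1/2$, and
\[
\mathcal C_I=\{K\subseteq\R^n \text{ convex}:\ \TInf[K]\le I\},\qquad
D(I,\eps)=\frac{I\,\log^2(1/\eps)}{\eps^2}.
\]
All norms and probabilities are Gaussian, and all implied constants are absolute.

\begin{theorem}[Spectral sparsity]\label{thm:main}
For every $K\in\mathcal C_I$ there is a polynomial $g$ of degree $O(D(I,\eps))$ such that
\[
\|K-g\|_1\le\eps,\qquad \|K-g\|_2^2\le\eps,\qquad \ridge{g}\le (I/\eps)^{O(D(I,\eps))}.
\]
\end{theorem}

For fixed $\eps$ the weight is $2^{O(I\log I)}$, the same bound as in Item~3. We prove a finer statement (Theorem~\ref{thm:fine}) in which the weight is $I^{O(\Gamma^2)}$. Thus, for convex sets, \emph{the dimension in the bound $n^{O(\Gamma^2)}$ of \cite{KOS08} can be replaced by the total convex influence.}

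\subsection{Results and Organization}

Section~\ref{sec:boundary} derives two boundary estimates from a bound on total influence, and Section~\ref{sec:sparsity} proves Theorem~\ref{thm:main}. Its consequences are as follows.

\paragraph{Majorities of halfspaces.}
In Section~\ref{sec:majority} we convert the polynomial into a circuit of depth two.

\begin{corollary}\label{cor:maj}
Every $K\in\mathcal C_I$ agrees, outside a set of measure $\eps$, with a majority vote of $(I/\eps)^{O(D(I,\eps))}$ halfspaces. Consequently $\mathcal C_I$ can be agnostically learned to excess error $\eps$ from $n\cdot(I/\eps)^{O(D(I,\eps))}$ Gaussian random examples.
\end{corollary}

\paragraph{Efficient agnostic learning.}
Corollary~\ref{cor:maj} says nothing about running time. In Section~\ref{sec:learn} we give an efficient algorithm that uses queries.

\begin{theorem}[Learning]\label{thm:learn}
There is an algorithm that, given $I$, $\eps$ and query access to an arbitrary measurable $f:\R^n\to\{0,1\}$, runs in time $\poly(n)\cdot(I/\eps)^{O(D(I,\eps))}$ and with probability at least $2/3$ outputs a hypothesis $f'$ satisfying
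\[
\Pr[f'\ne f]\le\inf_{K\in\mathcal C_I}\Pr[K\neq f]+\eps .
\]
\end{theorem}

For fixed $\eps$, this gives time $\poly(n)\cdot m^{O(\log\log m)}$ for intersections of $m$ halfspaces. It gives time $\poly(n)\cdot2^{O(r^2\log r)}$ for intersections of any number of halfspaces at distance at most $r$ from the origin (Example~\ref{ex:poly}). Taking $I=\sqrt n$ covers all convex sets, with running time $n^{O(\sqrt n)}$ as in \cite{KOS08}.

\paragraph{A nearly matching lower bound.}
Section~\ref{sec:lower} shows that the exponents above cannot be improved by more than the factor $\log I$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $I$ be sufficiently large and let $n\ge4I^3$. Any algorithm that learns the symmetric sets in $\mathcal C_I$ to error $1/500$, with probability at least $2/3$, makes $\Omega(e^{I/2})$ queries.
\end{theorem}

\subsection{Techniques}

The Boolean proofs of Item~3 use random restrictions in a fixed basis. Our proof of Theorem~\ref{thm:main} instead uses the total influence twice, for two different purposes.
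\begin{enumerate}
\item \emph{It bounds the degree.} An inequality of Nazarov \cite{Naz03} gives surface area $O(\sqrt I)$, so only $O(I)$ Hermite levels matter.

\item \emph{It bounds the weight of each level.} Total influence controls the measure of a thin layer around $K$. Hence it suffices to approximate the gauge of $K$ to accuracy about $1/I$. Sparsification does this with $2^{O(I^2)}$ linear forms, and we use them to approximate $K$ by a \emph{softmax gate}
\[
q(x)=\Big(1+\sum_s e^{z_s\cdot x+c_s}\Big)^{-1},\qquad |z_s|\le\poly(I).
\]
The sum is too long to be used directly. However, each derivative of $q$ is an \emph{average} of products of the vectors $z_s$, so the length of the sum does not affect its weight. Level $j$ has ridge weight at most $\poly(I,j)^j$.
\end{enumerate}
The two estimates are kept separate until the end. We truncate $q$ at the degree dictated by $K$, which is much lower than the degree that the size of the $z_s$ would suggest. The number of linear forms then enters only through its logarithm, in the base of the exponential.

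Several ingredients are taken from earlier work. The sparsification lemma is Nadimpalli's \cite{Nad26}, which improves on \cite{DNOS24}. Convex influence has been related to facet counts and to surface area in \cite{DNS24,NP25}. Smoothing before truncating, to obtain $L^1$ approximation, follows \cite{PSW26}. The learning algorithm adapts the boosting method of Kalai and Kanade \cite{KK09} and the sequential low-rank truncation used for tensor trains and product states \cite{Ose11,BBK+25}. We claim no novelty for these tools.

\subsection{Discussion and Future Work}

The following questions are not settled here.
\begin{enumerate}
\item {\bf Can the logarithm be removed?} A bound of $2^{O(I)}$ in Theorem~\ref{thm:main} would be the convex analogue of what the Fourier Entropy--Influence conjecture predicts. Theorem~\ref{thm:fine} achieves it when $\Gamma^2=O(I/\log I)$.

\item {\bf What is the right dependence on $\eps$?} We have not optimized it. Corollary~\ref{cor:maj} implies that $K$ is close to a function of few directions, but its bound is weaker than the $2^{O(I/\eps)}$ conjectured in \cite{DNS22}.

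\item {\bf Are queries needed?} We do not determine the best running time for learning $\mathcal C_I$ from random examples.
\end{enumerate}

\section{Preliminaries}\label{sec:prelims}

We write $\gamma$ for the standard Gaussian measure on $\R^n$ and $\la f,g\ra=\E[fg]$. The one-dimensional Gaussian density and distribution function are $\varphi$ and $\Phi$.

\subsection{Convex Geometry and Log-Concavity}

We use three classical facts.

\begin{fact}[Pr\'ekopa \cite{Pre73}]\label{fact:prekopa}
If $F:\R^n\to\R$ is convex, then $t\mapsto\gamma(\{F\le t\})$ is log-concave.
\end{fact}

\begin{fact}[Brascamp--Lieb \cite{BL76}]\label{fact:BL}
If a probability measure $\mu$ has a log-concave density with respect to $\gamma$, then $\Var_\mu[F]\le\E_\mu|\nabla F|^2$ for every Lipschitz function $F$.
\end{fact}

\begin{fact}[Sudakov; see \cite{LT91}]\label{fact:sudakov}
Let $T\subset\R^n$ be finite and let $w(T)=\E\max_{u\in T}u\cdot x$. For every $\delta>0$ there is $S\subseteq T$ with $\ln|S|=O(w(T)^2/\delta^2)$ such that every point of $T$ is within distance $\delta$ of $S$.
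\end{fact}

A \emph{polyhedron} is a set $P=\{x:\nu_i\cdot x\le t_i,\ i\in[m]\}$ with nonempty interior, where the $\nu_i$ are unit vectors and no constraint is redundant. Let $A_i$ be the integral of the Gaussian density over the $i$-th facet. Then $A_i\le\varphi(t_i)$, and $\Gamma(P)=\sum_iA_i$ is the Gaussian surface area of $P$. Applying the divergence theorem to $x$ times the Gaussian density gives
\begin{equation}\label{eq:facet}
\sqrt2\,\TInf[P]=\sum_iA_it_i .
\end{equation}
Every convex set $K$ of positive measure is an $L^2$ limit of polyhedra. By \eqref{eq:inf}, their total influences converge to $\TInf[K]$.

\subsection{Hermite Analysis}

See \cite[Chapter~11]{OD14} for background. We write $f^{=j}$ for the degree-$j$ part of the Hermite expansion of $f$. The noise operator $U_\rho f=\sum_j\rho^jf^{=j}$ averages $f$ over a $\rho$-correlated input. It is a contraction on $L^1$.

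Let $\mathbf H_j(x)$ be the symmetric $j$-tensor determined by $\la v^{\otimes j},\mathbf H_j(x)\ra=\sqrt{j!}\,h_j(v\cdot x)$ for all unit vectors $v$. If $f$ and all of its derivatives are bounded, Gaussian integration by parts gives
\begin{equation}\label{eq:level}
f^{=j}(x)=\frac1{j!}\,\big\la\E[\nabla^jf],\,\mathbf H_j(x)\big\ra .
\end{equation}

\begin{definition}
A set $K$ is \emph{$\Gamma$-stable} if for all $0<\theta\le\pi/2$ and independent standard Gaussian vectors $x,y$,
\[
\Pr\big[K(x)\ne K(x\cos\theta+y\sin\theta)\big]\le\Gamma\theta .
\]
\end{definition}

\begin{fact}[Pisier, Ledoux \cite{Led94}; see \cite{KOS08}]\label{fact:ledoux}
A convex set of Gaussian surface area $\Gamma$ is $\Gamma$-stable.
\end{fact}

\section{Boundary Estimates from Total Influence}\label{sec:boundary}

Over the Boolean cube, total influence is the size of the edge boundary. This section proves two corresponding facts for convex sets: total influence controls the surface area, and it controls the measure of a thin outer layer.

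\subsection{Surface Area}

Write $t^+=\max(t,0)$. The next inequality is due to Nazarov \cite{Naz03}.

\begin{lemma}\label{lem:nazarov}
Every polyhedron satisfies $\sum_iA_i/(1+t_i^+)\le1$.
\end{lemma}

\begin{proof}
Consider the points $y+s\nu_i$, where $s>0$ and $y$ is in the relative interior of the $i$-th facet. These sets are disjoint for different $i$. The $i$-th has measure $A_iM(t_i)$, where $M(t)=\int_0^\infty e^{-ts-s^2/2}\,ds$.

For $t\ge0$ we have $1=\int_0^\infty(t+s)e^{-ts-s^2/2}\,ds\le(t+1)M(t)$. Indeed, the mean of $s$ under this weight decreases in $t$ and equals $\sqrt{2/\pi}$ at $t=0$. For $t<0$ we have $M(t)\ge M(0)\ge1$.
\end{proof}

\begin{proposition}\label{prop:surface}
Let $\Gamma_0=1+\sqrt{2\ln(1/\eps)}+\sqrt{3I}$. If $P$ is a polyhedron with $\gamma(P)\ge\eps$ and $\TInf[P]\le2I$, then $\Gamma(P)\le\Gamma_0$. Every $K\in\mathcal C_I$ with $\gamma(K)>\eps$ is $\Gamma_0$-stable.
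\end{proposition}

\begin{proof}
Put $d=\sqrt{2\ln(1/\eps)}$. Since $\Phi(t_i)\ge\gamma(P)\ge\eps$, we have $t_i\ge-d$, and so $t_i^+\le t_i+d$. By Cauchy--Schwarz, Lemma~\ref{lem:nazarov} and \eqref{eq:facet},
\[
\Gamma(P)^2\le\sum_iA_i(1+t_i^+)\le(1+d)\,\Gamma(P)+3I .
\]
This gives the first assertion. For the second, apply Fact~\ref{fact:ledoux} to polyhedra converging to $K$ and pass to the limit.
\end{proof}

\begin{example}\label{ex:poly}
Lemma~\ref{lem:nazarov} shows that the facets with $t_i\le r$ contribute at most $r(1+r)$ to \eqref{eq:facet}. So an intersection of halfspaces at distance at most $r\ge1$ from the origin has total influence $O(r^2)$. For an arbitrary polyhedron with $m$ facets, take $r=1+\sqrt{2\ln m}$. The remaining facets contribute at most $mr\varphi(r)\le1$, and so $\TInf[P]=O(1+\log m)$.
\end{example}

\subsection{The Outer Layer}

\begin{proposition}\label{prop:gauge}
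Let $P$ be a polyhedron with $\gamma(P)\ge\eps$ and $\TInf[P]\le2I$, and let $\eta=\eps^2/(8I)$. Then $P=\{F\le0\}$ for a function $F(x)=\max_{u\in T}(u\cdot x+b_u)$, with $T$ finite, such that
\[
\max_{u\in T}|u|\le\frac1\eps,\qquad w(T)\le\frac3{\eps^{3/2}},\qquad \Pr[0<F\le\eta]\le2\eps .
\]
\end{proposition}

\begin{proof}
Let $a=\E[x\mid x\in P]$. By Cauchy--Schwarz, $|a|\le\eps^{-1/2}$. Conditioned on $x\in P$, the variable $\nu_i\cdot x$ is at most $t_i$ and has density at most $1/(2\eps)$. Its mean therefore satisfies $\nu_i\cdot a\le t_i-\eps$. Define
\[
u_i=\frac{\nu_i}{t_i-\nu_i\cdot a},\qquad T=\{u_i\},\qquad F(x)=\max_i\,u_i\cdot(x-a)-1 .
\]
Then $P=\{F\le0\}$ and $|u_i|\le1/\eps$.

Fact~\ref{fact:BL} gives $\Var[F]\le\eps^{-2}$. Since $\Pr[F\le0]\ge\eps$, Chebyshev's inequality gives $\E F\le\eps^{-3/2}$. Hence $w(T)\le\E F+1+|a|/\eps\le3\eps^{-3/2}$.

Finally, let $\psi(s)=\Pr[F\le s]$, the measure of $a+(1+s)(P-a)$. By the divergence theorem, \eqref{eq:facet} and Proposition~\ref{prop:surface},
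\[
\psi'(0)=\sum_iA_i(t_i-\nu_i\cdot a)\le3I+\eps^{-1/2}\Gamma_0\le 8I/\eps .
\]
Thus $\eta\psi'(0)\le\eps\le\psi(0)$. By Fact~\ref{fact:prekopa},
\[
\psi(\eta)\le\psi(0)\exp\big(\eta\psi'(0)/\psi(0)\big)\le\psi(0)+2\eta\psi'(0)\le\psi(0)+2\eps .\qedhere
\]
\end{proof}

Only the outer layer is controlled. The value of $\TInf[P]$ does not bound the rate at which measure is lost under a contraction of $P$ by a fixed amount. For this reason the approximator below makes its transition just outside $P$.

\section{Spectral Sparsity of Low-Influence Convex Sets}\label{sec:sparsity}

Mansour's theorem combines a degree bound for DNFs with a bound on the spectral norm of each low level. We now carry out the same two steps for convex sets.

\begin{theorem}\label{thm:fine}
Suppose that $K\in\mathcal C_I$ is $\Gamma$-stable, where $\Gamma\ge1$, and let $k=\Gamma^2\log(1/\eps)/\eps^2$. There is a polynomial $g$ of degree $O(k)$ with
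\[
\|K-g\|_1\le\eps,\qquad\|K-g\|_2^2\le\eps,\qquad\ridge g\le(I/\eps)^{O(k)} .
\]
\end{theorem}

Theorem~\ref{thm:main} follows. If $\gamma(K)\le\eps$, take $g=0$. Otherwise take $\Gamma=\Gamma_0$ from Proposition~\ref{prop:surface}.

\subsection{Approximation by a Softmax Gate}

\begin{definition}
A \emph{softmax gate of norm $B$} is a function $q(x)=\big(1+\sum_{s\in S}e^{z_s\cdot x+c_s}\big)^{-1}$, where $S$ is any finite set, $c_s\in\R$ and $|z_s|\le B$.
\end{definition}

We need the following form of the sparsification theorem of \cite{Nad26}. Since we allow arbitrary offsets, a proof is included in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $T\subset\R^n$ be finite and let $F(x)=\max_{u\in T}(u\cdot x+b_u)$. Suppose that every point of $T$ is within distance $\delta$ of a subset $S\subseteq T$. Then there are reals $c_s$ such that $F^\flat(x)=\max_{s\in S}(s\cdot x+c_s)$ satisfies $\|F-F^\flat\|_2\le2\delta$.
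\end{lemma}

\begin{proposition}\label{prop:gate}
Let $K\in\mathcal C_I$ and $\gamma(K)>\eps$. There is a softmax gate $q$ of norm $O(I^3/\eps^{13})$ with $\|K-q\|_1\le5\eps$.
\end{proposition}

\begin{proof}
Choose a polyhedron $P$ with $\|K-P\|_1\le\eps$, $\gamma(P)\ge\eps$ and $\TInf[P]\le2I$. Take $F$, $T$ and $\eta$ from Proposition~\ref{prop:gauge}, and put $\delta=\eps\eta/8$. Fact~\ref{fact:sudakov} and Lemma~\ref{lem:sparse} provide $S\subseteq T$ and $F^\flat$ with
\[
\ln|S|=O(\eps^{-3}\delta^{-2}),\qquad\|F-F^\flat\|_2\le2\delta .
\]
Define
\[
\beta=\frac{1+\ln|S|}{\delta},\qquad Z(x)=\sum_{s\in S}e^{\beta(s\cdot x+c_s-\eta/2)},\qquad q=\frac1{1+Z}.
\]
Since $\delta=\eps^3/(64I)$, the norm of this gate is at most $\beta/\eps=O(I^3/\eps^{13})$.

By Markov's inequality, $|F-F^\flat|\le\eta/4$ except with probability $\eps^2$. Consider a point where this holds, and note that $\beta\eta/4=2(1+\ln|S|)/\eps$.
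\begin{itemize}
\item If $F\le0$, then $Z\le|S|e^{-\beta\eta/4}\le e^{-2/\eps}\le\eps$, so $q\ge1-\eps$.
\item If $F>\eta$, then $Z\ge e^{\beta\eta/4}\ge1/\eps$, so $q\le\eps$.
\end{itemize}
The remaining event $\{0<F\le\eta\}$ has probability at most $2\eps$. Hence $\|P-q\|_1\le\eps^2+\eps+2\eps\le4\eps$.
\end{proof}

\subsection{The Weight of Each Level}

The point of the next bound is that it depends on neither $n$ nor the number of terms in the gate.

\begin{proposition}\label{prop:level}
If $q$ is a softmax gate of norm $B$, then $\ridge{q^{=j}}\le(2eB)^j\sqrt{j!}$ for all $j\ge0$.
\end{proposition}

\begin{proof}
The case $j=0$ is clear. Add a new index $0$ to $S$, with $z_0=0$ and $c_0=0$, and set
\[
p_s(x)=\frac{e^{z_s\cdot x+c_s}}{\sum_te^{z_t\cdot x+c_t}} .
\]
Then $q=p_0$, $\sum_sp_s=1$ and $\nabla p_s=p_s\,(z_s-\sum_tp_tz_t)$.

Say that a $j$-tensor has \emph{cost} at most $M$ if it is a linear combination of tensors $z_{t_1}\otimes\dots\otimes z_{t_j}$ whose coefficients have absolute sum at most $M$. We claim that
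\begin{equation}\label{eq:deriv}
\nabla^jq=\sum_{s_1,\dots,s_j}p_0\,p_{s_1}\cdots p_{s_j}\;C_{s_1,\dots,s_j}
\end{equation}
for constant tensors $C_{s_1,\dots,s_j}$ of cost at most $2^jj!$. This follows by induction from the identity
\[
\nabla(p_0p_{s_1}\cdots p_{s_j})=\sum_t p_0p_{s_1}\cdots p_{s_j}\,p_t\,\big(z_{s_1}+\dots+z_{s_j}-(j+1)z_t\big),
\]
because the vector in parentheses has cost at most $2(j+1)$.

The scalar weights in \eqref{eq:deriv} are nonnegative and sum to $p_0\le1$. Therefore $\E[\nabla^jq]$ has cost at most $2^jj!$.

Now let $y_1,\dots,y_j$ be vectors of length at most $B$, and let $\sigma$ be uniform in $\{-1,1\}^j$. Since $\mathbf H_j$ is symmetric, polarization gives
\[
\la y_1\otimes\dots\otimes y_j,\mathbf H_j\ra=\frac1{j!}\,\E_\sigma\Big[\sigma_1\cdots\sigma_j\,\big\la(\sigma_1y_1+\dots+\sigma_jy_j)^{\otimes j},\mathbf H_j\big\ra\Big].
\]
This polynomial has ridge weight at most $(jB)^j\sqrt{j!}/j!\le(eB)^j\sqrt{j!}$. Substituting into \eqref{eq:level} proves the proposition.
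\end{proof}

\subsection{Proof of Theorem~\ref{thm:fine}}

It suffices to achieve error $14\eps$ and then rescale $\eps$. We may assume that $\gamma(K)>\eps$. By Proposition~\ref{prop:surface} we may also assume that $\Gamma\le\Gamma_0$.

Let $q$ be the gate of Proposition~\ref{prop:gate}, and let $B\ge1$ bound its norm. Set
\[
\theta=\frac\eps\Gamma,\qquad\rho=\cos\theta,\qquad \ell=\Big\lceil\frac{2\ln(1/\eps)}{\theta^2}\Big\rceil=O(k),\qquad g=\sum_{j\le\ell}\rho^jq^{=j}.
\]
Because $K$ is $\{0,1\}$-valued, $\|K-U_\rho K\|_1$ is exactly the probability that $K$ differs on two $\rho$-correlated inputs. This is at most $\Gamma\theta=\eps$. Thus
\[
\|K-U_\rho q\|_1\le\|K-U_\rho K\|_1+\|K-q\|_1\le6\eps .
\]
Both $K$ and $U_\rho q$ take values in $[0,1]$, so also $\|K-U_\rho q\|_2^2\le6\eps$. By Parseval's identity,
\[
\|U_\rho q-g\|_2\le\rho^\ell\le e^{-\ell\theta^2/2}\le\eps .
\]
It follows that $\|K-g\|_1\le7\eps$ and $\|K-g\|_2^2\le14\eps$.

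By Proposition~\ref{prop:level}, $\ridge g\le(\ell+1)(2eB\sqrt\ell\,)^\ell$. Both $B$ and $\ell$ are at most $(I/\eps)^{O(1)}$, so $\ridge g\le(I/\eps)^{O(k)}$. \qed

\subsection{Majorities of Halfspaces}\label{sec:majority}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
Take $g=\sum_lc_lh_{j_l}(v_l\cdot x)$ from Theorem~\ref{thm:main}. Let $k\ge1$ bound its degree and let $W\ge1$ bound $\sum_l|c_l|$.

The formula $h_j(t)=\E(t+iG)^j/\sqrt{j!}$, with $G\sim N(0,1)$, shows that $|h_j(t)|\le(|t|+\sqrt k)^k$ for $j\le k$. Let $h_j^L(t)$ be the value of $h_j$ at the point of $[-L,L]$ closest to $t$. By H\"older's inequality,
\[
\|h_j-h_j^L\|_2\le2\,\big\|(|G|+\sqrt k)^k\big\|_4\,\Pr[|G|>L]^{1/4}\le3(3\sqrt k)^ke^{-L^2/8}.
\]
For a suitable $L\le(I/\eps)^{O(1)}$ this is at most $\eps/W$. Replacing each $h_j$ by $h_j^L$ then gives a function $g^L$ with $\|g-g^L\|_2\le\eps$.

Since $h_j'=\sqrt j\,h_{j-1}$, the representation
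\[
h_j^L(t)=\frac{h_j(L)+h_j(-L)}2+\frac12\int_{-L}^Lh_j'(s)\,\sgn(t-s)\,ds
\]
has total weight at most $(1+L\sqrt k)(L+\sqrt k)^k$. Therefore $2g^L-1=W'\,\E_\chi[\chi]$ almost everywhere. Here $W'\le(I/\eps)^{O(D(I,\eps))}$, and $\chi$ is a random $\pm1$-valued halfspace, possibly constant.

Draw an odd number $N\ge W'^2/\eps$ of independent copies of $\chi$. Then
\[
\E\Big\|(2K-1)-\frac{W'}N\sum_{i\le N}\chi_i\Big\|_2^2\le(2\sqrt\eps+2\eps)^2+\frac{W'^2}N\le17\eps .
\]
The function inside the norm has absolute value at least $1$ wherever the majority vote is wrong. Rescaling $\eps$ proves the first assertion.

Majorities of $N$ halfspaces have VC dimension $O(nN\log N)$ \cite{BH89}. Empirical risk minimization over this class proves the second assertion.
\end{proof}

\section{Agnostic Learning with Queries}\label{sec:learn}

Over the cube, a spectral norm bound becomes an algorithm through the search for large Fourier coefficients \cite{KM93,GKK08}. Our dictionary is a continuum, and we avoid searching it. Instead we use the fact that each of its elements is an average of product functions.

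We work in the real-number model, with Gaussian sampling and the usual operations of linear algebra. Theorem~\ref{thm:learn} follows from Theorem~\ref{thm:main} and the next proposition.

\begin{proposition}\label{prop:learn}
Given $k,W\ge1$, $\eps$ and query access to $f:\R^n\to\{0,1\}$, one can compute in time $\poly(n,k,W,1/\eps)$ a hypothesis $f'$ with the following property, with probability at least $2/3$. For every set $K$ that is within $L^1$ distance $\eps$ of a polynomial of degree at most $k$ and ridge weight at most $W$,
\[
\Pr[f'\ne f]\le\Pr[K\ne f]+2\eps .
\]
\end{proposition}

\subsection{Correlation with Product Functions}

Let $\mathcal P$ be the set of functions $\phi(x)=\prod_i\phi_i(x_i)$ in which each $\phi_i$ is a complex polynomial of degree at most $k$ with $\|\phi_i\|_2\le1$. For $\omega:\R^n\to[-1,1]$, put $\|\omega\|_{\mathcal P}=\sup_{\phi\in\mathcal P}|\la\omega,\phi\ra|$.

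\begin{lemma}\label{lem:product}
For $j\le k$ and $|v|=1$ we have $|\la\omega,h_j(v\cdot x)\ra|\le2\sqrt k\,\|\omega\|_{\mathcal P}$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. For complex $z$, consider
\[
E_z=\sum_l\frac{z^l}{\sqrt{l!}}\,h_l(v\cdot x)=\prod_ie^{zv_ix_i-z^2v_i^2/2},\qquad\|E_z\|_2=e^{|z|^2/2}.
\]
Let $Q$ be the orthogonal projection onto polynomials of degree at most $k$ in each variable. Then $e^{-|z|^2/2}QE_z\in\mathcal P$, and $Q$ fixes $h_j(v\cdot x)$. Cauchy's estimate for $z\mapsto\la\omega,QE_z\ra$ on the circle $|z|=\sqrt j$ gives
\[
|\la\omega,h_j(v\cdot x)\ra|\le\sqrt{j!}\,(e/j)^{j/2}\,\|\omega\|_{\mathcal P}\le2j^{1/4}\|\omega\|_{\mathcal P}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weak}
Given query access to $\omega:\R^n\to[-1,1]$ and $\tau,\zeta\in(0,1)$, one can compute in time $\poly(n,k,1/\tau,\log(1/\zeta))$ a circuit for a real function $p$ with $\|p\|_2\le1$. If $\|\omega\|_{\mathcal P}>\tau$, then $\la\omega,p\ra\ge\tau/4$ with probability at least $1-\zeta$.
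\end{lemma}

\begin{proof}
Let $\lambda=\tau^2/(8n^2)$. We build spaces $V_j$ of real functions of $x_1,\dots,x_j$, with orthonormal bases, starting from the constants $V_0$.

\medskip\noindent\emph{The construction.}
At step $j$, let $Y_j=V_{j-1}\otimes\mathrm{span}\{h_0(x_j),\dots,h_k(x_j)\}$, with orthonormal basis $(\psi_a)$. For independent Gaussians $y,y'\in\R^j$ and $z\in\R^{n-j}$, define
\[
M_{ab}=\E\big[\omega(y,z)\,\omega(y',z)\,\psi_a(y)\,\psi_b(y')\big].
\]
This is the Gram matrix of the functions $z\mapsto\E_y[\omega(y,z)\psi_a(y)]$. It is positive semidefinite, and its trace is at most $1$ by Bessel's inequality.

The random variable defining $M_{ab}$ has second moment at most $1$ and is sampled with two queries. Using medians of empirical means, compute a symmetric $\widehat M$ with $\|\widehat M-M\|_{\mathrm{op}}\le\lambda/2$. Let $V_j$ be the span of the eigenvectors of $\widehat M$ with eigenvalue at least $\lambda$.

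Assume that all estimates succeed. Then $M\succeq\lambda/2$ on $V_j$, so $\dim V_j\le2/\lambda$. We abort if this bound ever fails. Also $M\preceq2\lambda$ on the orthogonal complement of $V_j$ in $Y_j$. The basis of $V_j$ is evaluated by applying a stored matrix to the basis of $Y_j$, so every step takes polynomial time.

\medskip\noindent\emph{The analysis.}
Choose $\phi\in\mathcal P$ with $|\la\omega,\phi\ra|\ge\tau$. Let $a_0=1$, and let $a_j$ be the projection of $a_{j-1}\phi_j$ onto the complexification of $V_j$. The remainder $r_j=a_{j-1}\phi_j-a_j$ lies in the complexification of $Y_j$, is orthogonal to $V_j$, and has norm at most $1$. Telescoping gives
\[
\phi=a_n+\sum_{j=1}^nr_j\,\phi_{j+1}\cdots\phi_n .
\]
By Cauchy--Schwarz in the last $n-j$ variables,
\[
|\la\omega,r_j\phi_{j+1}\cdots\phi_n\ra|\le(r_j^*Mr_j)^{1/2}\le\sqrt{2\lambda}=\frac\tau{2n},
\]
where $M$ is the matrix of step $j$. So $|\la\omega,a_n\ra|\ge\tau/2$, and the projection of $\omega$ onto $V_n$ has norm at least $\tau/2$.

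Estimate this projection by some $\widehat p\in V_n$, to within $\tau/8$ in $L^2$. Output $p=\widehat p/\|\widehat p\|_2$, or $p=0$ if $\widehat p=0$. Then $\la\omega,p\ra\ge\|\widehat p\|_2-\tau/8\ge\tau/4$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:learn}}

Recode $f$ to take values $\pm1$, use the convention $\sgn(0)=1$, and put $\tau=\eps/(6W\sqrt k)$. Define
\[
\Lambda(t)=\begin{cases}1/2-t,&t\le0,\\(1-t)^2/2,&0\le t\le1,\\0,&t\ge1.\end{cases}
\]
We maintain a real function $H$, initially $0$, and let $\omega=-\Lambda'(fH)\,f$. This function takes values in $[-1,1]$, and a query to it needs one query to $f$.

In each round, run Lemma~\ref{lem:weak} on $\omega$ to obtain $p$. For both candidates $u\in\{p,-\sgn(H)\}$, estimate $\la\omega,u\ra$ to within $\tau/16$. If some estimate is at least $3\tau/16$, replace $H$ by $H+(\tau/8)u$ for that candidate. Otherwise stop and output $\sgn(H)$.

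We take the failure probability of each subroutine to be a small multiple of $\tau^2$, and assume below that none fails. Since $\Lambda'$ is $1$-Lipschitz and $\|u\|_2\le1$, an update decreases $\E\Lambda(fH)$ by at least
\[
\frac\tau8\la\omega,u\ra-\frac12\Big(\frac\tau8\Big)^2\ge\frac{\tau^2}{128}.
\]
This potential starts at $1/2$ and is nonnegative, so there are at most $64/\tau^2$ updates. In particular, $H$ always has a circuit of polynomial size.

When the algorithm stops, $\|\omega\|_{\mathcal P}\le\tau$ and $\la\omega,-\sgn(H)\ra\le\tau/4$. Let $K$ be as in the statement, let $g$ be its approximator, and put $\kappa=2K-1$. By Lemma~\ref{lem:product},
\[
\la\omega,\kappa\ra\le2\|K-g\|_1+|\la\omega,2g-1\ra|\le2\eps+(2W+1)\cdot2\sqrt k\,\tau\le3\eps .
\]
Hence $\la\omega,\kappa-\sgn(H)\ra\le4\eps$.

Finally, we have $f\cdot(\kappa-\sgn(H))\le\omega\cdot(\kappa-\sgn(H))$ pointwise. Where $\sgn(H)\ne f$, this holds because $\omega=f$. Where $\sgn(H)=f$, the left side is nonpositive and $\omega/f\in[0,1]$. Therefore
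\[
\Pr[\sgn(H)\ne f]-\Pr[\kappa\ne f]=\tfrac12\,\E\big[f\cdot(\kappa-\sgn(H))\big]\le2\eps .
\]
This proves the proposition. \qed

\section{A Lower Bound}\label{sec:lower}

The hard sets are intersections of nearly orthogonal slabs, in the spirit of \cite{Naz03,KOS08}. We place them in dimension $O(I^3)$ so that the lower bound cannot be absorbed by a factor $\poly(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $t=\sqrt I$, $p=2(1-\Phi(t))$ and $m=\lfloor1/(14p)\rfloor$. We use the standard bounds
\begin{equation}\label{eq:mills}
\frac{t\varphi(t)}{1+t^2}\le1-\Phi(t)\le\frac{\varphi(t)}t .
\end{equation}
For large $I$ they give $mp\ge1/28$ and $e^{I/2}/28\le m<e^I$.

Put $\alpha=1/I\le1/4$. Two random vectors in $\{\pm n^{-1/2}\}^n$ have inner product exceeding $\alpha$ in absolute value with probability at most $2e^{-n\alpha^2/2}\le2e^{-2I}$. By a union bound there are unit vectors $u_1,\dots,u_m$ with $|u_i\cdot u_j|\le\alpha$ for all $i\ne j$.

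Let $E_i=\{|u_i\cdot x|>t\}$. For $i\neq j$, the joint density of $(u_i\cdot x,u_j\cdot x)$ at $(a,b)$ is at most
\[
\frac1{2\pi\sqrt{1-\alpha^2}}\exp\Big(-\frac{a^2+b^2}{2(1+\alpha)}\Big).
\]
Integrating, and applying \eqref{eq:mills} at $t$ and at $t/\sqrt{1+\alpha}$, we get
\[
\Pr[E_i\cap E_j]\le\frac{1+\alpha}{\sqrt{1-\alpha^2}}\cdot e\,(1+\alpha)^3\,p^2\le7p^2 .
\]
So for each $i$, the probability that $E_i$ occurs and no other $E_j$ does is at least $p(1-7mp)\ge p/2$.

For $S\subseteq[m]$, let $K_S$ be the complement of $\bigcup_{i\in S}E_i$. This set is symmetric and convex. By \eqref{eq:facet} and \eqref{eq:mills},
\[
\TInf[K_S]\le2mt\varphi(t)\le(1+I)\,mp\le I .
\]
Moreover, $\Pr[K_S\ne K_{S'}]\ge|S\triangle S'|\,p/2$.

The Gilbert--Varshamov bound gives at least $e^{m/8}$ subsets of $[m]$ whose pairwise symmetric differences have size at least $m/4$. The corresponding convex sets are at pairwise distance at least $mp/8\ge1/224>2/500$.

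Choose the target uniformly from this family, and fix the randomness of an algorithm that makes $Q$ queries. The algorithm has at most $2^Q$ possible outputs, and each is within $1/500$ of at most one member of the family. Its success probability is thus at most $2^Qe^{-m/8}$. It follows that $Q=\Omega(m)=\Omega(e^{I/2})$.
\end{proof}

\begin{remark}
Combine Theorem~\ref{thm:lower}, for $n=\lceil4I^3\rceil$, with Proposition~\ref{prop:learn}, for $\eps=1/1000$. We conclude that approximators of degree $\poly(I)$ for the sets in $\mathcal C_I$ must have ridge weight $2^{\Omega(I)}$ in the worst case. So the exponent in Theorem~\ref{thm:main} is also optimal up to the factor $\log I$.
\end{remark}

\appendix

\section{Omitted Proof from Section~\ref{sec:sparsity}}\label{app:sparse}

The idea of combining interpolation with the Brascamp--Lieb inequality is from \cite{Nad26}.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
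For each $u\in T$ choose $s(u)\in S$ with $|s(u)-u|\le\delta$, taking $s(u)=u$ when $u\in S$. Put $d_u=s(u)-u$, $R=\max_{u\in T}|u|$ and $\beta=(1+\ln|T|)/\delta$. For $\lambda\in[0,1]$ and $c\in\R^T$, define
\[
L_{\lambda,c}(x)=\frac1\beta\ln\sum_{u\in T}e^{\beta((u+\lambda d_u)\cdot x+c_u)},\qquad
p_u(x)=e^{\beta((u+\lambda d_u)\cdot x+c_u-L_{\lambda,c}(x))}.
\]
The functions $p_u$ sum to $1$. Each is log-concave, because $L_{\lambda,c}$ is convex.

Let $\mu_u$ be the probability measure proportional to $p_u\,d\gamma$, and let $m_u(\lambda,c)$ be its mean. This mean is a smooth function of $(\lambda,c)$. Integration by parts gives $m_u=\E_{\mu_u}[\nabla\ln p_u]$, so $|m_u|\le2\beta R$. Consequently the system
\[
c_u'(\lambda)=-d_u\cdot m_u(\lambda,c(\lambda)),\qquad c_u(0)=b_u,
\]
has a solution on all of $[0,1]$. Along this solution,
\[
\frac d{d\lambda}L_{\lambda,c(\lambda)}(x)=\sum_up_u(x)\;d_u\cdot(x-m_u).
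\]
By Jensen's inequality and Fact~\ref{fact:BL},
\[
\Big\|\frac d{d\lambda}L_{\lambda,c(\lambda)}\Big\|_2^2\le\sum_u\E[p_u]\,\Var_{\mu_u}[d_u\cdot x]\le\delta^2 .
\]
Hence $\|L_{1,c(1)}-L_{0,b}\|_2\le\delta$.

Let $F^\flat(x)=\max_{u\in T}(s(u)\cdot x+c_u(1))$. Keeping only the largest offset for each $s\in S$ puts this function in the required form. Both $L_{0,b}-F$ and $L_{1,c(1)}-F^\flat$ take values in $[0,(\ln|T|)/\beta]\subseteq[0,\delta]$. Therefore $\|F-F^\flat\|_2\le2\delta$.
\end{proof}

\end{document}
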